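\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ga}{\alpha}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The stable rank of $\ca$-envelopes]{Semicrossed products and the stable rank\\ of their $\ca$-envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
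Let $\C$ be a unital $\ca$-algebra of stable rank one and $\ga$ an injective unital $*$-endomorphism. Suppose that the $\ca$-envelope $\C_\infty\rtimes\bbZ$ of the semicrossed product is simple. We prove that it has stable rank one if and only if, for every non-zero $b\geq 0$ in $\C$, the unit is Cuntz dominated by $b\oplus\ga(b)\oplus\dots\oplus\ga^n(b)$ for some $n$. This determines the stable rank of every simple crossed product of a unital algebra of stable rank one by the integers. No Rokhlin property, comparison, nuclearity or separability is assumed.

The condition is automatic when $\C$ has the corona factorization property, and when $\ga$ is approximately inner. For non-unital endomorphisms, the corresponding condition characterizes pure infiniteness. The main tool is a pole placement theorem in the semicrossed product.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

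Our aim is to decide when the $\ca$-envelope of a semicrossed product has stable rank one, that is, when its invertible elements are dense. Let $\C$ be a unital $\ca$-algebra and $\ga$ an injective unital $*$-endomorphism. Kakariadis \cite{Kak} showed that the semicrossed products of $(\C,\ga)$ have a common $\ca$-envelope, the crossed product $\C_\infty\rtimes\bbZ$ of the direct limit system. He proposed to study which properties of the system pass to this envelope. He matched minimality with the absence of Fourier-invariant ideals, treated simplicity for commutative $\C$, and asked about the non-commutative case. Simplicity is in fact understood: it amounts to minimality together with no power of $\ga$ being inner \cite{Sch}. Much less is known about the structure of the simple algebras that arise.

Stable rank is a basic instance. If $\C$ has stable rank one, then by Rieffel's estimate \cite[Theorem 7.1]{Rie} the envelope has stable rank one or two, and the problem is to tell which. The value is one for minimal homeomorphisms of the Cantor set \cite{Put}, and Alboiu and Lutley \cite{AL} extended this to all infinite compact metric spaces. For non-commutative coefficients, the positive results known to us need towers, or regularity of $\C$, or both. Osaka and Phillips \cite{OsP} assume real rank zero, comparison of projections and the tracial Rokhlin property. Recent results use a minimal base space and pure fibres \cite{ABMPS}, or a weak Rokhlin property \cite{ELNW}. Simple separable nuclear $\mathcal Z$-stable coefficients are covered by \cite{OAI} together with \cite{Ror04}. Archey, Buck and Phillips \cite[Problem 7.1]{ABP} raised the problem even for Rokhlin automorphisms of simple algebras.

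We give a necessary and sufficient condition. Minimality of $(\C,\ga)$ says that for every non-zero $b\geq0$ the unit is a finite sum of terms $x\ga^j(b)y$. We call the system \emph{sweeping} if this can be done using each $j$ only once:
\[
1=x_0\,b\,y_0+x_1\,\ga(b)\,y_1+\dots+x_n\,\ga^n(b)\,y_n .
\]
Our main result, Theorem \ref{main}, is the following.

\begin{quote}
\emph{If $\C$ has stable rank one and the $\ca$-envelope is simple, then the envelope has stable rank one when $(\C,\ga)$ is sweeping, and stable rank two otherwise.}
\end{quote}

Thus the answer depends only on the action of $\ga$ on the Cuntz semigroup of $\C$. It is positive for all $\ga$ as soon as $\C$ has the corona factorization property. This includes all algebras with finite radius of comparison, so neither strict comparison nor $\mathcal Z$-stability is needed. It is also positive for approximately inner $\ga$, with no further condition on $\C$. The theorem does not contain that of \cite{AL}, where the coefficient algebra may have higher stable rank.

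The closest earlier work is that of An, Gong and Liu \cite{AGL}. They construct an automorphism of an algebra of stable rank one with a full projection that is not sweeping. By an index argument they deduce that a certain element of an associated odometer crossed product is far from the invertibles. Our proof of necessity uses the same mechanism, an index followed by cancellation, for arbitrary positive elements. The comparison of a projection with sums of translates goes back to R{\o}rdam \cite{Ror03}. The main new point here is that this obstruction is the only one.

The proof of sufficiency takes place in the non-selfadjoint algebra. We show that $b$ is sweeping exactly when a dense set of elements of the semicrossed product can be made invertible \emph{in the semicrossed product} by adding a right multiple of $b$. After Higman's linearization this is a problem of feedback control. We solve it with a twisted form of the staircase reduction used for pole placement in linear systems theory (cf.\ \cite{Won}). The passage to the $\ca$-envelope then uses R{\o}rdam's reduction to zero divisors \cite{Ror91}.

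\subsection*{Structure of the paper}

Section \ref{definitions} introduces sweeping systems. Section \ref{feedback} contains the pole placement theorem, and Section \ref{envelope} the computation of the stable rank. In Section \ref{nonunital} we characterize pure infiniteness of simple crossed products by non-unital endomorphisms. In Section \ref{minimality} we give conditions under which minimal systems are sweeping, and an application to actions of solvable groups.

\subsection*{Notation}

All endomorphisms are injective $*$-endomorphisms, and they are unital unless we say otherwise. We regard $\C$ as a subalgebra of the direct limit $\C_\infty$ of $\C\xrightarrow{\ga}\C\xrightarrow{\ga}\cdots$. We also write $\ga$ for the automorphism of $\C_\infty$ that extends $\ga$, so that $\C_\infty=\overline{\bigcup_k\ga^{-k}(\C)}$.

For an automorphism $\ga$ of a unital $\ca$-algebra $A$, we let $u$ be the unitary of $A\rtimes_\ga\bbZ$ with $ua=\ga(a)u$. The semicrossed product is then the subalgebra
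\[
\fA=\overline{\operatorname{span}}\{au^j: a\in A,\ j\geq0\}.
\]
Both $\ga$ and $u$ act entrywise on matrices. Rows and columns are numbered from $0$. We write $e_0,e_1,\dots$ for the standard columns, and $S$ for the scalar square matrix with ones on the subdiagonal and zeros elsewhere.

Stable rank one passes to matrix algebras and direct limits \cite{Rie}. It implies that finitely generated projective modules with the same $K_0$-class are isomorphic \cite[6.5.1]{Bla98}.

We write $\precsim$ for Cuntz subequivalence. If $a,h\geq0$ and $\|a-h\|<\eta$, then $(a-\eta)_+=r^*hr$ for some $r$ \cite[Lemma 2.2]{KR}. Hence, if $a\precsim h$, every $(a-\eta)_+$ with $\eta>0$ has this form. A projection $p$ satisfies $p\precsim h$ if and only if $p=xhy$ for some matrices $x,y$.

We need two facts on matrices over a unital algebra. First, if the block $M_{11}$ of $M=(M_{ij})_{i,j=0,1}$ is invertible, then $M$ is invertible if and only if the Schur complement $M_{00}-M_{01}M_{11}^{-1}M_{10}$ is. Second, let $V$ be $n\times m$ and $W$ be $m\times n$, with $WV=1_m$. Put $\Theta=\left(\begin{smallmatrix}1-VW&V\\W&0\end{smallmatrix}\right)$. Then $\Theta^2=1$, and for every $m\times m$ matrix $X$,
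\begin{equation}\label{theta}
\Theta\big((1_n-VXW)\oplus1_m\big)\Theta=1_n\oplus(1_m-X),
\qquad
\Theta\begin{pmatrix}V\\0\end{pmatrix}=\begin{pmatrix}0\\1_m\end{pmatrix}.
\end{equation}

\section{Definitions}\label{definitions}

In this section $\ga$ need not be unital.

\begin{definition}
Let $\ga$ be an endomorphism of a unital $\ca$-algebra $\C$. An element $b\in\C_+$ is \emph{sweeping} if, for some $n\geq0$,
\[
\ga^n(1)\precsim b\oplus\ga(b)\oplus\dots\oplus\ga^n(b)\quad\text{over }\C.
\]
The system $(\C,\ga)$ is \emph{sweeping} if every non-zero $b\in\C_+$ is sweeping.
\end{definition}

If $b$ is sweeping and $b\precsim h$, then $h$ is sweeping. For unital $\ga$ it is enough that some sum $\sum_{j=0}^nx_j\ga^j(b)y_j$ be invertible. In that case, therefore, the sweeping elements form an open subset of $\C_+$.

\begin{lemma}\label{limit}
Let $A=\C_\infty$ and $p=1_\C\in A$. The following are equivalent.
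\begin{enumerate}
\item $(\C,\ga)$ is sweeping.
\item For every non-zero $h\in A_+$ there is $n$ such that $p\precsim\bigoplus_{|j|\leq n}\ga^j(h)$ over $A$.
\item For every non-zero $h\in A_+$ and $m\geq1$ there is $n$ such that $p\otimes1_m\precsim\bigoplus_{j=0}^n\ga^{-j}(h)$ over $A$.
\end{enumerate}
In particular, if $\ga$ is unital, then $(\C,\ga)$ is sweeping if and only if $(\C_\infty,\ga)$ is.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\eta=\|h\|/3$. Choose $k$ and $c\in\C_+$ with $\|\ga^k(h)-c\|<\eta$. Then $b=(c-\eta)_+$ is non-zero and $b\precsim\ga^k(h)$. Hence $\ga^n(p)\precsim\bigoplus_{j=0}^n\ga^{j+k}(h)$ for some $n$. Now apply $\ga^{-n}$.

$(2)\Rightarrow(3)$. Apply $\ga^{-l}$ to the relation in (2), for $l=n+i(2n+1)$ and $0\leq i<m$. We have $p\leq\ga^{-l}(p)$, and the $m$ resulting sets of exponents are disjoint sets of non-positive integers. Take the direct sum.

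$(3)\Rightarrow(1)$. For a non-zero $b\in\C_+$, write $p=\sum_{j=0}^nx_j\ga^{-j}(b)y_j$ with $x_j\in pA$ and $y_j\in Ap$. Approximate the $x_j,y_j$ by elements of $\ga^{-k}(\C)$, where $k\geq n$, so that the sum is invertible in $p\,\ga^{-k}(\C)\,p$. After multiplying by its inverse we may assume that $x_j,y_j\in\ga^{-k}(\C)$. Applying $\ga^k$ gives $\ga^k(p)\precsim\bigoplus_{j=0}^k\ga^j(b)$ over $\C$.

For the last assertion, apply $\ga^n$ to the relation in (2), with $p=1$.
\end{proof}

A $\ca$-subalgebra $A$ of $D$ \emph{supports} $D$ if for every non-zero $h\in D_+$ there is a non-zero $a\in A_+$ with $a\precsim h$ over $D$. The next lemma is essentially due to Olesen, Pedersen and Kishimoto.

\begin{lemma}\label{support}
Let $A$ be a $\ca$-algebra.
\begin{enumerate}
\item If $A\rtimes_\ga\bbZ$ is simple, then $A$ supports it.
\item If $A$ is simple, and a discrete group $G$ acts so that every $g\neq1$ acts by an outer automorphism, then $A$ supports $A\rtimes_rG$.
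\end{enumerate}
\end{lemma}

\begin{proof}
Item (2) follows from \cite[Lemmas 1.1 and 3.2]{Kis}; see also \cite{KM}. For separable $A$, it is shown in \cite{KM} that $A$ supports $A\rtimes_\ga\bbZ$ if and only if it meets every non-zero ideal non-trivially. This gives (1) in the separable case.

In general, fix a non-zero $h\geq0$ in $A\rtimes_\ga\bbZ$. Every separable subalgebra of $A\rtimes_\ga\bbZ$ lies in a simple separable one \cite[II.8.5]{Bla06}. It also lies in one of the form $A'\rtimes_\ga\bbZ$, with $A'$ separable and invariant. Alternating these enlargements and closing the union, we find a separable invariant $A_0\subseteq A$ such that $A_0\rtimes_\ga\bbZ$ is simple and contains $h$. The separable case now applies.
\end{proof}

\section{Feedback in the semicrossed product}\label{feedback}

In this section $A$ is a unital $\ca$-algebra of stable rank one and $\ga$ is an automorphism. Right ideals are not assumed to be closed.

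\begin{lemma}\label{pivot}
Let $J$ be a right ideal in a unital $\ca$-algebra of stable rank one, and let $\lambda\neq0$ be a scalar. Then the invertible elements of $\lambda+J$ are dense in $\lambda+J$.
\end{lemma}

\begin{proof}
Let $x\in J$. There are arbitrarily small elements $\delta$ for which $\lambda+x+\lambda\delta$ is invertible. For such $\delta$,
\[
(\lambda+x+\lambda\delta)(1+\delta)^{-1}=\lambda+x(1+\delta)^{-1}
\]
is invertible, lies in $\lambda+J$, and is close to $\lambda+x$.
\end{proof}

For a right ideal $J$ of $A$, let $\R(J)$ be the set of matrices over $A$, of any size, whose $i$-th row has its entries in $\ga^i(J)$ for every $i$. This set is closed under addition and under right multiplication by matrices over $A$. Moreover,
\begin{equation}\label{shift}
S\,\ga(r)\in\R(J)\qquad\text{for } r\in\R(J).
\end{equation}
The point of the next proposition is that the feedback $f$ can be chosen in $J$.

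\begin{proposition}[Pole placement]\label{pole}
Let $J$ be a right ideal of $A$ and $\lambda>0$. Let $c$ be an $n\times n$ matrix and $d$ an $n\times1$ matrix over $A$, with
\[
c-\lambda S\in\R(J),\qquad d-\lambda e_0\in\R(J).
\]
Then there are $c',d'$ over $A$, arbitrarily close to $c,d$, and a row $f$ with entries in $J$, such that $(c'+d'f)u$ is nilpotent.
\end{proposition}

\begin{proof}
We first reduce to the case $d=\lambda e_0$. By Lemma \ref{pivot} we may assume that the top entry $d_0\in\lambda+J$ of $d$ is invertible. Let $g$ be the identity matrix with its first column replaced by $\lambda^{-1}d$. Then $g$ is invertible, $g(\lambda e_0)=d$, and $r=g-1$ is in $\R(J)$. Also $g^{-1}-1=-rg^{-1}\in\R(J)$. Put $\hat c=g^{-1}c\,\ga(g)$. By \eqref{shift},
\[
\hat c-\lambda S=\lambda S\ga(r)+(c-\lambda S)\ga(g)+(g^{-1}-1)c\,\ga(g)\in\R(J).
\]
So the pair $(\hat c,\lambda e_0)$ satisfies the hypotheses. If $\hat c',\hat d',\hat f$ solve the problem for this pair, then
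\[
g\,(\hat c'+\hat d'\hat f)u\,g^{-1}=\Big(g\hat c'\ga(g)^{-1}+(g\hat d')\big(\hat f\ga(g)^{-1}\big)\Big)u
\]
solves it for $(c,d)$. We may therefore assume that $d=\lambda e_0$.

We now use induction on $n$, for all right ideals at once. The top row $t$ of $c$ has its entries in $J$. If $n=1$, take $f=-\lambda^{-1}t$.

If $n>1$, write the remaining rows of $c$ as $(c_1\ \ c_2)$, where $c_1$ is a column and $c_2$ is square of size $n-1$. The pair $(c_2,c_1)$ satisfies the hypotheses for the right ideal $\ga(J)$. Hence there are $c_1',c_2'$ close to $c_1,c_2$, and a row $\varphi$ with entries in $\ga(J)$, such that $(c_2'+c_1'\varphi)u$ is nilpotent. The row $k=\ga^{-1}(\varphi)$ has its entries in $J$. Let $c'$ have top row $t$ and remaining rows $(c_1'\ \ c_2')$. Put $d'=d$ and
\[
f=\lambda^{-1}\big(k\,(c_1'\ \ c_2')-t\big).
\]
Then $f$ has its entries in $J$, and
\[
\begin{pmatrix}1&-k\\0&1\end{pmatrix}(c'+d'f)u\begin{pmatrix}1&k\\0&1\end{pmatrix}
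=\begin{pmatrix}0&0\\c_1'&c_2'\end{pmatrix}\begin{pmatrix}1&\varphi\\0&1\end{pmatrix}u
=\begin{pmatrix}0&0\\c_1'u&(c_2'+c_1'\varphi)u\end{pmatrix}.
\]
The last matrix is block triangular with nilpotent diagonal blocks. Hence $(c'+d'f)u$ is nilpotent.
\end{proof}

\begin{theorem}\label{dense}
If $b\in A_+$ is sweeping, then $\GL(\fA)+b\fA$ is dense in the semicrossed product $\fA$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the closure of $\GL(\fA)+b\fA$. Let $M$ be a square matrix and $d$ a column, both over $\fA$. Call $(M,d)$ \emph{adjustable} if it is a limit of pairs $(M',d')$ for which $M'+d'F$ is invertible over $\fA$ for some row $F$ with entries in $b\fA$. If $(M,d)$ is adjustable, then so is $(M\oplus1_m,d\oplus0)$. So is $(PMQ,Pd)$ for invertible $P,Q$.

\smallskip
\emph{Step 1. Suppose that $(M,e_0)$ is adjustable, and that the block $M_{11}$ obtained by deleting the first row and column is invertible. Then the Schur complement of $M_{11}$ is in $\Omega$.}

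Take $(M',d')$ close to $(M,e_0)$, and $F=(F_0\ \ F_1)$, as in the definition. The matrix $P=1+(d'-e_0)e_0^*$ is close to $1$ and $Pe_0=d'$. Replacing $M'$ by $P^{-1}M'$, we may assume that $d'=e_0$. The block $M_{11}'$ is invertible, so the Schur complement of $M'+e_0F$ is invertible. It equals
\[
\big(M'_{00}-M'_{01}(M'_{11})^{-1}M'_{10}\big)+\big(F_0-F_1(M'_{11})^{-1}M'_{10}\big).
\]
The first term is close to the Schur complement of $M$, and the second is in $b\fA$. This proves the claim.

\smallskip
\emph{Step 2. Linearization.} The polynomials in $\fA$ with invertible constant term are dense, and $\Omega$ is invariant under right multiplication by $\GL(A)$. So it suffices to show that $\Omega$ contains every element
\[
y=1-\sum_{j=1}^ma_ju^j,\qquad a_j\in A .
\]
Let $K\in M_m(A)$ be obtained from $S$ by replacing the top row by $(a_1,\dots,a_m)$, and put $L=1_m-Ku$. The lower right block of $L$ is $1_{m-1}-Su$. It is invertible over $\fA$, and its inverse has first column $(1,u,\dots,u^{m-2})^t$. The Schur complement of $L$ is therefore $y$.

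\smallskip
\emph{Step 3. Feedback.} Write $1=\sum_{j=0}^{l-1}x_j\ga^j(b)z_j$, and put $n=ml$ and $J=bA$. Define an $n\times m$ matrix $V$ and an $m\times n$ matrix $W$ by
\[
V_{il+j,\,i}=\ga^{il+j}(b)\,\ga^{il}(z_j),\qquad W_{i,\,il+j}=\ga^{il}(x_j)\qquad(0\leq i<m,\ 0\leq j<l),
\]
all other entries being zero. Then $V\in\R(J)$ and $WV=1_m$.

The matrices $c=VK\ga(W)$ and $d=Ve_0$ are in $\R(J)$. Apply Proposition \ref{pole} to $(c+\lambda S,\,d+\lambda e_0)$ with $\lambda$ small. We obtain $c',d'$ arbitrarily close to $c,d$, and a row $f$ over $J$, such that $(c'+d'f)u$ is nilpotent. Then $1-c'u-d'(fu)$ is invertible over $\fA$, and $fu$ has its entries in $b\fA$. Hence the pair
\[
(1-cu,\,d)=\big(1_n-V(Ku)W,\;Ve_0\big)
\]
is adjustable. By \eqref{theta} and a permutation of the coordinates, $(L\oplus1_n,e_0)$ is adjustable. Steps 1 and 2 give $y\in\Omega$.
\end{proof}

\begin{corollary}\label{divisor}
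Let $D$ be a $\ca$-algebra generated by a unital copy of $A$ and a unitary $u$ with $uau^*=\ga(a)$. Let $b\in A_+$ be sweeping. Then every $y\in D$ with $by=0$ is a limit of invertible elements of $D$.
\end{corollary}

\begin{proof}
Choose $\eta>0$ such that $b_0=(b-\eta)_+$ is sweeping. The algebra $D$ is a quotient of $A\rtimes_\ga\bbZ$. The elements $zu^{-k}$, with $z$ in the image of $\fA$, are dense in $D$. So $\GL(D)+b_0D$ is dense in $D$, by Theorem \ref{dense}.

Let $e=\min(b/\eta,1)$. Then $eb_0=b_0$ and $ey=0$. For $g\in\GL(D)$ and $x\in D$, the element
\[
(1-e)(g+b_0x)=(1-e)g=\lim_{t\downarrow0}\,(1-e+t)g
\]
is a limit of invertibles. By density, so is $(1-e)y=y$.
\end{proof}

\section{The stable rank of the $\ca$-envelope}\label{envelope}

As before, $A$ is a unital $\ca$-algebra of stable rank one and $\ga$ is an automorphism. We begin with sufficiency.

\begin{proposition}\label{sufficient}
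Let $D$ be as in Corollary \ref{divisor}. Suppose that $A\neq\bbC$, that $(A,\ga)$ is sweeping, and that $A$ supports $D$. Then $D$ has stable rank one.
\end{proposition}

\begin{proof}
Let $\G$ be the closure of $\GL(D)$. It is closed under products and adjoints. By Corollary \ref{divisor} and taking adjoints,
\begin{equation}\label{ann}
x\in D,\quad 0\neq b\in A_+,\quad xb=0\qquad\Longrightarrow\qquad x\in\G .
\end{equation}

We show that the same holds for annihilators in $D$. Let $yh=0$, where $0\neq h\in D_+$. Since $A$ supports $D$, there is $r\in D$ such that $a=r^*hr$ is a non-zero element of $A_+$. As $A\neq\bbC$, the functional calculus gives $1=e'+e''$, where $e',e''\in A_+$ are each annihilated by some non-zero element of $A_+$. One of them, call it $e$, satisfies $eae\neq0$. Put $t=h^{1/2}re$. Then $yt=0$, the element $|t|=(eae)^{1/2}$ is non-zero and lies in $A$, and $t\in\G$ by \eqref{ann}.

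Choose invertible elements $t_k\to t$, and let $v_k=t_k|t_k|^{-1}$. These are unitaries with $v_k|t|\to t$, so $yv_k|t|\to0$. Let $q=\phi(|t|)$, where $\phi$ is continuous, vanishes near $0$, and equals $1$ near $\|t\|$. Then $q\in|t|A$, so $yv_kq\to0$. Also $1-q$ is annihilated by a non-zero positive function of $|t|$. Hence $yv_k(1-q)\in\G$ by \eqref{ann}, and
\[
y=\lim_k\,yv_k(1-q)v_k^*\in\G .
\]

Finally, let $y\in D$ be any non-invertible element. Passing to $y^*$ if necessary, we may assume that $|y|$ is not invertible. Given $\eta>0$, let $\psi$ be continuous with values in $[0,1]$, equal to $0$ on $[0,\eta]$ and to $1$ on $[2\eta,\infty)$. Then $y\psi(|y|)$ is within $2\eta$ of $y$, and it is annihilated on the right by $(\eta-|y|)_+\neq0$. Thus $y\in\G$.
\end{proof}

For the converse we use the Toeplitz extension of Pimsner and Voiculescu \cite{PV}. The algebra $B=A\rtimes_\ga\bbZ$ acts on the Hilbert module $\ell^2(\bbZ,A)$ by
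\[
(a\xi)_j=\ga^{-j}(a)\xi_j,\qquad(u\xi)_j=\xi_{j-1}.
\]
Let $T(x)$ be the compression of $x\in B$ to $H=\ell^2(\bbZ_+,A)$. The map $T$ is multiplicative modulo compact operators, and it is multiplicative on $\fA$. Also $T(ax)=T(a)T(x)$ for $a\in A$.

An adjointable operator that is invertible modulo the compacts is called Fredholm, and it has an index in $K_0(A)$ \cite[Chapter 17]{WO}. The index is additive, locally constant, and invariant under compact perturbations. A surjective Fredholm operator has a finitely generated projective kernel, whose class is the index. Thus $x\mapsto\ind T(x)$ induces a homomorphism $K_1(B)\to K_0(A)$, and $\ind T(u)=-[1]$.

\begin{lemma}\label{index}
Let $b\in A_+$. If there is an invertible $v\in1+bB$ with $\ind T(v)=-[1]$, then $b$ is sweeping.
\end{lemma}

\begin{proof}
Write $X=T(v)=1+T(b)Y$. Choose $Z$ with $XZ=1-K$, where $K$ is compact. Then
\[
1=X(Z+K)-T(b)YK .
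\]
Let $P_n$ be the projection onto the first $n$ coordinates, and identify $P_nH$ with $A^n$. Since $YK$ is compact, $X(Z+K)-T(b)P_nYK$ is invertible for some $n\geq2$. Hence the operator
\[
\Phi\colon H\oplus A^n\to H,\qquad\Phi(\xi,\zeta)=X\xi+T(b)\zeta,
\]
has an adjointable right inverse $\sigma$. It is a compact perturbation of $(\xi,\zeta)\mapsto X\xi$, so its index is $(n-1)[1]$. By cancellation, $\ker\Phi\cong A^{n-1}$.

The idempotent $1-\sigma\Phi$ has range $\ker\Phi$, so it factors through $A^{n-1}$. Compressing it to the summand $A^n$, we obtain
\[
1_n=\kappa\rho+s\,b_n,\qquad b_n=\diag\big(b,\ga^{-1}(b),\dots,\ga^{-(n-1)}(b)\big),
\]
for matrices $\kappa,\rho,s$ over $A$ of sizes $n\times(n-1)$, $(n-1)\times n$ and $n\times n$.

As $M_n(A)$ has stable rank one, there is $g\in\GL_n(A)$ whose first $n-1$ columns form a matrix $\kappa'$ so close to $\kappa$ that $z=\kappa'\rho+sb_n$ is invertible. Let $r$ be the last row of $g^{-1}$ and $w$ the last column of $g$. Then $r\kappa'=0$ and $rw=1$. Therefore
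\[
1=rz\,z^{-1}w=(rs)\,b_n\,(z^{-1}w).
\]
Applying $\ga^{n-1}$ shows that $b$ is sweeping.
\end{proof}

The next lemma is a form of the known $K_1$-surjectivity for algebras of stable rank one. We include the short proof.

\begin{lemma}\label{Kone}
Let $D$ be a unital $\ca$-algebra of stable rank one and let $b\in D_+$ be full. Then every $x\in\GL(D)$ has the same $K_1$-class as some invertible element of $1+bD$.
\end{lemma}

\begin{proof}
By fullness there are a column $V$ over $bD$ and a row $W$ over $D$, of some length $n$, with $WV=1$. By \eqref{theta}, the matrix $M=1_n-V(1-x)W$ is invertible and $[M]=[x]$. It lies in $1_n+M_n(bD)$.

By Lemma \ref{pivot}, after a small perturbation we may assume that its entry $M_{00}\in1+bD$ is invertible. Then $M'=M_{11}-M_{10}M_{00}^{-1}M_{01}$ is an invertible element of $1_{n-1}+M_{n-1}(bD)$, and $[M]=[M_{00}]+[M']$. Continuing in this way, we write $[x]$ as a sum of classes of $n$ invertible elements of $1+bD$. Their product is again in $1+bD$.
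\end{proof}

\begin{proposition}\label{necessary}
Let $b\in A_+$ and $B=A\rtimes_\ga\bbZ$.
\begin{enumerate}
\item The set $\GL(\fA)+b\fA$ is dense in $\fA$ if and only if $b$ is sweeping.
\item If $B$ has stable rank one and $b$ is full in $B$, then $b$ is sweeping.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) One direction is Theorem \ref{dense}. For the other, choose $g\in\GL(\fA)$ and $f\in\fA$ with $\|g+bf-u\|<1$. Then $g+bf$ is invertible in $B$ and homotopic to $u$. The operator $T(g)$ is invertible, because $T$ is multiplicative on $\fA$. So Lemma \ref{index} applies to $v=(g+bf)g^{-1}$.

(2) Apply Lemma \ref{Kone} with $x=u$, and then Lemma \ref{index}.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{main}
Let $\C$ be a unital $\ca$-algebra of stable rank one and $\ga$ an injective unital $*$-endomorphism. Suppose that the $\ca$-envelope $\C_\infty\rtimes_\ga\bbZ$ is simple, and let $\fA$ be the semicrossed product of $(\C_\infty,\ga)$. The following are equivalent.
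\begin{enumerate}
\item For every non-zero $b\in\C_+$ there is $n$ with $1\precsim b\oplus\ga(b)\oplus\dots\oplus\ga^n(b)$ over $\C$.
\item For every non-zero $b\in(\C_\infty)_+$, the set $\GL(\fA)+b\fA$ is dense in $\fA$.
\item The $\ca$-envelope has stable rank one.
\end{enumerate}
If these conditions fail, then the $\ca$-envelope has stable rank two.
\end{theorem}

\begin{proof}
The algebra $A=\C_\infty$ has stable rank one. By Lemma \ref{limit}, condition (1) says that $(A,\ga)$ is sweeping. So $(1)\Leftrightarrow(2)$ and $(3)\Rightarrow(1)$ follow from Proposition \ref{necessary}.

Assume (1). Simplicity of the crossed product implies that $A\neq\bbC$, and by Lemma \ref{support} that $A$ supports it. Proposition \ref{sufficient} gives (3). The last assertion follows from \cite[Theorem 7.1]{Rie}, which bounds the stable rank of $A\rtimes_\ga\bbZ$ by that of $A$ plus one.
\end{proof}

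When $\ga$ is an automorphism we have $\C_\infty=\C$. So the theorem covers every simple crossed product $\C\rtimes_\ga\bbZ$ with $\C$ unital and of stable rank one.

\section{Non-unital endomorphisms}\label{nonunital}

Now suppose that $\ga(1)\neq1$, and put $p=1_\C\in\C_\infty$. Stacey's crossed product $\C\rtimes_\ga\mathbb N$ is the full corner $p(\C_\infty\rtimes_\ga\bbZ)p$ \cite{Sta}. It contains a proper isometry, so the natural question is whether it is purely infinite. Sufficient conditions involving real rank zero and comparison were given in \cite{Ror95,OP}. Proposition \ref{pole} yields an exact criterion.

\begin{theorem}\label{infinite}
Let $\C$ be a unital $\ca$-algebra of stable rank one and $\ga$ an injective $*$-endomorphism with $\ga(1)\neq1$. Suppose that $\C\rtimes_\ga\mathbb N$ is simple. Then it is purely infinite if and only if $(\C,\ga)$ is sweeping.
\end{theorem}

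\begin{proof}
Let $A=\C_\infty$ and $B=A\rtimes_\ga\bbZ$, which is simple. We regard $B$ as an ideal of $\widetilde A\rtimes_\ga\bbZ$, where $\widetilde A$ is the unitization of $A$.

Suppose that $pBp$, and hence $B$, is purely infinite. Let $0\neq h\in A_+$. Then $p\precsim h$ over $B$, so there is $x=\sum_{|j|\leq n}u^jx_j$, with $x_j\in A$, such that $\|x^*hx-p\|<1$. The conditional expectation onto $A$ gives
\[
\Big\|\sum_{|j|\leq n}x_j^*\ga^{-j}(h)x_j-p\Big\|<1 .
\]
Thus condition (2) of Lemma \ref{limit} holds, and the system is sweeping.

Conversely, suppose that the system is sweeping. Put $\beta=\ga^{-1}$ and $w=u^*$, so that $wa=\beta(a)w$. The element $v=pw$ lies in $pBp$, with $vv^*=p$ and $v^*v=\ga(p)$. So $q=p-v^*v$ is non-zero and $p$ is infinite. Choose $m$ with $p\precsim q\otimes1_m$ over $B$.

Fix a non-zero $b\in A_+$. We claim that $p\precsim b$ over $B$. Let $J=b\widetilde A$, and form $\R(J)$ with respect to $\beta$. By Lemma \ref{limit}(3) there are an $n\times m$ matrix $V\in\R(J)$ and an $m\times n$ matrix $W$ with
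\[
WV=p\otimes1_m,\qquad Vp=V,\qquad pW=W .
\]
The map $\theta(x)=1_n-VW+V(x\otimes1_m)W$ is multiplicative on $pBp$ and sends $p$ to $1_n$. Put
\[
G=\theta(p-2v)=1_n-cw,\qquad\text{where } c=2V\beta(W)\in\R(J).
\]
We have $p-2v=vg$, where $g=v^*-2p$ is invertible in $pBp$. So $G$ has the right inverse $R=\theta(g^{-1}v^*)$. The idempotent
\[
Q=1_n-RG=V\big(g^{-1}qg\otimes1_m\big)W
\]
is equivalent to $q\otimes1_m$.

Apply Proposition \ref{pole} to $(\widetilde A,\beta)$ and the pair $(c+\lambda S,\lambda e_0)$, with $\lambda$ small. We obtain $G'=1_n-c'w$ arbitrarily close to $G$, a column $d'$, and a row $f$ over $J$, such that $G'-d'fw$ is invertible. If $G'$ is close enough to $G$, then
\[
Q'=1_n-R(G'R)^{-1}G'
\]
is an idempotent close to $Q$, and hence similar to $Q$. It satisfies $G'Q'=0$, so
\[
Q'=-(G'-d'fw)^{-1}\,d'\,f\,wQ' .
\]
As $f$ is $b$ times a row, $Q'$ is a product of a column, $b$, and a row. The same is then true of $q\otimes1_m$. Hence $p=xby$ for some $x,y$, which we may take in $B$ after multiplying by $p$. This proves the claim.

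By Lemma \ref{support}, $p\precsim h$ for every non-zero $h\in B_+$. So every non-zero hereditary subalgebra of $pBp$ contains a projection equivalent to the infinite projection $p$.
\end{proof}

\section{Minimality}\label{minimality}

We return to unital endomorphisms. Recall that $(\C,\ga)$ is \emph{minimal} if $\C$ has no non-trivial closed ideal $I$ with $\ga(I)\subseteq I$. Sweeping systems are minimal. So are systems with a simple $\ca$-envelope, by \cite[Section 6]{Kak}. We now give conditions under which minimal systems are sweeping.

By \cite{OPR}, a unital $\ca$-algebra with the corona factorization property satisfies the following condition in its Cuntz semigroup:
\begin{equation}\label{cfp}
[1]\leq m\,y_i\ \text{ for all } i\geq0\qquad\Longrightarrow\qquad[1]\leq y_0+\dots+y_k\ \text{ for some } k .
\end{equation}
This applies to algebras of finite nuclear dimension \cite{Rob}. Condition \eqref{cfp} also holds if the radius of comparison is finite. Indeed, $y_0+\dots+y_k$ is full and has rank at least $(k+1)/m$ at every normalized quasitrace.

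\begin{proposition}\label{automatic}
A minimal system $(\C,\ga)$ is sweeping in each of the following cases.
\begin{enumerate}
\item $\C$ satisfies \eqref{cfp}.
\item Some power $\ga^k$, with $k\geq1$, acts trivially on the Cuntz semigroup of $\C$. This holds in particular if $\ga^k$ is approximately inner.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\neq b\in\C_+$. The closed ideal generated by the elements $\ga^j(b)$, $j\geq0$, is invariant, so it equals $\C$. Hence there are $l$ and $m$ with $[1]\leq m\,y_0$, where
\[
y_i=\sum_{j=il}^{(i+1)l-1}[\ga^j(b)] .
\]
Applying $\ga^{il}$ gives $[1]\leq m\,y_i$ for all $i$. In case (1) we conclude by \eqref{cfp}. In case (2) we may take $l$ to be a multiple of $k$. Then $y_i=y_0$ for all $i$, and so $[1]\leq y_0+\dots+y_{m-1}$.
\end{proof}

\begin{corollary}\label{permanence}
Let $\C$ be a unital $\ca$-algebra of stable rank one and $\ga$ an injective unital $*$-endomorphism whose $\ca$-envelope is simple. The envelope has stable rank one if $\C$ has the corona factorization property, or if $\C$ has finite radius of comparison, or if some power of $\ga$ is approximately inner.
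\end{corollary}

\begin{proof}
Combine Proposition \ref{automatic} with Theorem \ref{main}.
\end{proof}

For instance, the corollary applies to every automorphism, with no inner power, of a Villadsen-type algebra of stable rank one and finite non-zero radius of comparison. Proposition \ref{sufficient} can also be iterated.

\begin{theorem}\label{solvable}
Let $A$ be a simple unital $\ca$-algebra of stable rank one. Let $\gamma$ be an action of a discrete solvable group $G$ on $A$, with $\gamma_g$ outer for every $g\neq1$. Suppose that $(A,\gamma_g)$ is sweeping for every $g\in G$, as is the case when $A$ satisfies \eqref{cfp}. Then $A\rtimes_\gamma G$ has stable rank one.
\end{theorem}

\begin{proof}
We may assume that $G$ is non-trivial, so that $A\neq\bbC$. Refine the derived series by well-ordering its abelian factors. This gives an increasing transfinite chain $(G_\iota)$ from the trivial group to $G$, with unions at limit ordinals, such that $G_\iota$ is normal in $G_{\iota+1}$ with cyclic quotient. Put $B_\iota=A\rtimes_rG_\iota$. By Lemma \ref{support}, $A$ supports every $B_\iota$.

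We show by induction that $B_\iota$ has stable rank one. At a limit ordinal it is a direct limit of the earlier algebras. At a successor, let $G_{\iota+1}$ be generated by $G_\iota$ and $g$. Then $B_{\iota+1}$ is generated by $B_\iota$ and the unitary $u_g$, which normalizes $B_\iota$. Every non-zero positive element of $B_\iota$ Cuntz dominates a non-zero element of $A_+$, and the latter is sweeping for $\gamma_g$. Hence $(B_\iota,\operatorname{Ad}u_g)$ is sweeping. Moreover $B_\iota$ supports $B_{\iota+1}$, because $A$ does. Now apply Proposition \ref{sufficient}.
\end{proof}

\begin{remark}
Stable rank one of the coefficient algebra does not force full elements to be sweeping. In \cite[Proposition 2.1]{AGL} there is a unital nuclear algebra $D$ of real rank zero and stable rank one, with an automorphism $\gamma$ and a projection $q\sim1-q$ that is not sweeping. By Proposition \ref{necessary}, $D\rtimes_\gamma\bbZ$ then has stable rank two. That system is not claimed to be minimal, and we do not construct a minimal example here. By Theorem \ref{main}, a simple crossed product by $\bbZ$ loses stable rank one exactly when such a non-sweeping element exists.
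\end{remark}

\begin{question}
Our method handles one group generator at a time. Does Theorem \ref{solvable} hold for all amenable groups, at least when $A$ has the corona factorization property?
\end{question}

\end{document}
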